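\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\oo}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The weak Lefschetz property for Grassmannians modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
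For every prime $p\geq 5$ we determine the Grassmannians whose cohomology ring modulo $p$ has the weak Lefschetz property (WLP). Equivalently, we decide when the operator that adds a box to a partition inside a rectangle has maximal rank modulo $p$ in every degree. In characteristic zero it always does, by the hard Lefschetz theorem, and this is the basis of Stanley's proof that these partitions form a Sperner poset. Our criterion is a finite set of inequalities read off from abaci with $p,p^2,\dots$ runners. For $\Gr(3,n)$ and $\Gr(4,n)$ we solve the inequalities explicitly. For $5\leq k\leq n/2$ we show that WLP for $\Gr(k,n)$ is equivalent to $k(n-k)\leq 2p-2$, apart from finitely many triples $(k,n,p)$, and that the largest exceptional prime is $17$. The proof combines the Frobenius powers of the Lefschetz operator with Weyl filtrations for $\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

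Fix a field $\FF$ of characteristic $p>0$ and integers $1\leq k\leq n/2$, and consider the cohomology ring
\[
A_{k,n}=H^*(\Gr(k,n),\FF)
\]
of the complex Grassmannian, graded by half the cohomological degree. It has a basis of Schubert classes, indexed by the partitions inside a $k\times(n-k)$ rectangle, and its socle degree is $s=k(n-k)$. The degree one part is spanned by a class $\sigma$, which acts on a partition by adding a box in all possible ways. The ring $A_{k,n}$ has the \defi{weak Lefschetz property (WLP)} if
\[
\times\sigma:(A_{k,n})_d\longrightarrow(A_{k,n})_{d+1}
\]
is injective or surjective for every $d$.

In characteristic zero WLP follows from the hard Lefschetz theorem. Stanley used this to prove the Sperner property for partitions in a rectangle \cite{stanley}, and Proctor gave a proof based on $\mathfrak{sl}_2$ \cite{proctor}. In characteristic $p$, most work concerns products of projective spaces, whose cohomology rings are the monomial complete intersections. WLP was classified for products with equal factors by Brenner--Kaid \cite{BK} and Kustin--Vraciu \cite{KV}, and recently for all products by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR2}. Patimo studied the hard Lefschetz theorem modulo $p$ for complete flag varieties \cite{patimo}. For Grassmannians, the case $p=2$ is tied to the cohomology of oriented real Grassmannians (see \cite{MW}), and the range $n\leq p$ is related to the work of Almkvist and Fossum on exterior powers for cyclic groups of order $p$ \cite{AF}. As far as we know, the Grassmannians with WLP have not been classified in any odd characteristic. In this paper we classify them for all $p\geq 5$.

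The answer is phrased in terms of James's abacus \cite[Section~2.7]{JK}. Throughout, $q$ denotes a power $p^e$ with $e\geq 1$. We divide $\{0,1,\dots,n-1\}$ into its $q$ residue classes modulo $q$, called \defi{runners}. For $0\leq i<q$, the \defi{length} and the \defi{offset} of the $i$-th runner are
\begin{equation}\label{eq:runners}
\ell_i=\#\{0\leq j<n: j\equiv i \bmod q\},\qquad c_i=2i+q(\ell_i-1)-(n-1).
\end{equation}
Concretely, if $n=mq+r$ with $0\leq r<q$, then there are $r$ runners of length $m+1$ and $q-r$ runners of length $m$. When there are $\rho$ runners of a given length, their offsets are $\rho-1,\rho-3,\dots,1-\rho$. We write $V_g$ for the irreducible representation of $\SL_2(\mathbb{C})$ of dimension $g+1$, and set $V_{-1}=0$.

\begin{definition}\label{def:distribution}
A \defi{$q$-distribution} for $(k,n)$ is a sequence $\ka=(\ka_0,\dots,\ka_{q-1})$ of integers with $0\leq\ka_i\leq\ell_i$ and $\sum\ka_i=k$. We say that it places $\ka_i$ \defi{beads} on the $i$-th runner, and we define
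\[
c(\ka)=\sum_i\ka_ic_i,\qquad
g(\ka)=\min\Big\{g\geq 0: V_g\text{ occurs in }\bigotimes_i\bw^{\ka_i}V_{\ell_i-1}\Big\}.
\]
\end{definition}

The number $g(\ka)$ is elementary: the largest coefficient of the product of Gaussian polynomials $\prod_i\genfrac{[}{]}{0pt}{}{\ell_i}{\ka_i}$ occurs exactly $g(\ka)+1$ times.

\begin{theorem}\label{thm:main}
Suppose that $p\geq 5$, or that $k<p$. Then $A_{k,n}$ has WLP if and only if
\begin{equation}\label{eq:criterion}
c(\ka)-q\cdot g(\ka)\leq 2q-2
\end{equation}
for all $q$ and all $q$-distributions $\ka$ for $(k,n)$. The inequality holds automatically when $s\leq 2q-2$.
\end{theorem}

The inequalities \eqref{eq:criterion} have the same shape as those found in \cite{KMRR2} for monomial complete intersections. Here, however, $g(\ka)$ depends on the existence of covariants of binary forms, and this is visible in the explicit results below. Every offset is at most $q-1$, so \eqref{eq:criterion} always holds for $k\leq 2$. For $k=3$, the discriminant of the binary cubic produces a condition modulo $4$.

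\begin{theorem}\label{thm:k=3}
Let $p\geq 5$ and $n\geq 6$. Then $A_{3,n}$ fails WLP if and only if there exist $q$ and $\ell\geq 1$ with
\[
\ell\equiv 3\bmod 4\ \text{ and }\ |n-\ell q|\leq\frac{q-2}{3},
\qquad\text{or}\qquad
\ell\equiv 1\bmod 4\ \text{ and }\ |n-\ell q|\leq\frac{q-8}{3}.
\]
\end{theorem}

For $k=4$, the property holds for an infinite but sparse set of values of $n$.

\begin{theorem}\label{thm:k=4}
Let $p\geq 5$ and $n\geq 8$. Then $A_{4,n}$ has WLP if and only if one of the following holds:
\begin{enumerate}
\item $2n\leq p+7$.
\item $2n=aq\pm 1$ for some $q$ and some odd $a$ with $3\leq a\leq p$.
\item $2n\leq p^2+7$ and $2n\in\{3p-7,\ 3p-5,\ 3p\pm 3,\ 5p\pm 3,\ 7p-3,\ 9p+3,\ 11p-3\}$.
\end{enumerate}
\end{theorem}

For $k\geq 5$, only finitely many Grassmannians have WLP in each characteristic.

\begin{theorem}\label{thm:k>=5}
Let $5\leq k\leq n/2$.
\begin{enumerate}
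\item If $p\geq 19$, then $A_{k,n}$ has WLP if and only if $k(n-k)\leq 2p-2$.
\item If $5\leq p\leq 17$, then $A_{k,n}$ has WLP if and only if $k(n-k)\leq 2p^2-2$ and \eqref{eq:criterion} holds for $q=p$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:17}
The bound $p\geq 19$ is sharp. Take $q=p=17$ and $(k,n)=(5,25)$, so that $s=100>2p-2$. There are nine runners of length $1$, with offsets $8,6,\dots,-8$, and eight runners of length $2$, with offsets $7,5,\dots,-7$. Hence $c(\ka)\leq 8+7+7+6+5=33$. The only distribution attaining $33$ has $g(\ka)=1$. So $c(\ka)-17g(\ka)\leq 32$ for all $\ka$, and $A_{5,25}$ has WLP in characteristic $17$.
\end{example}

The inequalities \eqref{eq:criterion} are necessary for WLP in every characteristic. We do not settle whether they are sufficient when $p=3$ and $k\geq 3$. For $p=2$ they are not.

\begin{example}\label{ex:p=2}
Let $p=2$ and $(k,n)=(3,7)$, so that $s=12$. For $q=2$ both offsets are zero, and for $q=4$ we have $c(\ka)\leq 4$. Thus \eqref{eq:criterion} holds for all $q$. On the other hand, the usual presentation $A_{3,7}=\FF[e_1,e_2,e_3]/(h_5,h_6,h_7)$ by symmetric functions gives $A_{3,7}/(\sigma)=\FF[e_2,e_3]/(e_2^3+e_3^2,\ e_2^2e_3)$. This ring is nonzero in degree $8>s/2$, so WLP fails.
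\end{example}

Here is the idea of the proof. The ring $A_{k,n}$ can be identified with $\bw^k(\FF[x]/(x^n))$ in such a way that $\sigma$ acts as the derivation induced by $x$. Then $\sigma^q$ is the derivation induced by $x^q$, which keeps every bead on its runner. It therefore splits into a direct sum, indexed by the $q$-distributions, of Lefschetz operators on products of smaller Grassmannians. A summand lying too far from the middle degree obstructs WLP, and this gives \eqref{eq:criterion}. For the converse we must show that a failure of WLP is still visible to $\sigma^p$. When $k<p$ this follows from a result of \cite{KMRR1} on tensor products of Jordan blocks. When $k\geq p$ the exterior power need not split off the tensor power, and we use instead an action of the algebraic group $\SL_2$ that moves beads between runners and commutes with $\sigma^p$.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} introduces the modules we work with and their decomposition along runners. Section~\ref{sec:comparison} compares the Lefschetz operator with its $p$-th power. We prove Theorems~\ref{thm:main} and~\ref{thm:k>=5} in Section~\ref{sec:characterization}, and Theorems~\ref{thm:k=3} and~\ref{thm:k=4} in Section~\ref{sec:small-k}.

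\section{Preliminaries}\label{sec:prelim}

In this section we express WLP through a single numerical invariant, and describe how the Frobenius powers of the Lefschetz operator decompose. Ranks do not change under field extensions, so we assume that $\FF$ is algebraically closed.

\subsection{Exterior modules}

Let $N_n=\FF[x]/(x^n)$, and give $x^j$ the \defi{weight} $2j-n+1$. An \defi{exterior module} is a tensor product
\begin{equation}\label{eq:exterior}
M=\bw^{k_1}N_{n_1}\oo\cdots\oo\bw^{k_h}N_{n_h},\qquad 0\leq k_j\leq n_j,
\end{equation}
on which $T$ acts as the derivation induced by multiplication by $x$. We call the $k_j$ the \defi{exterior degrees} of $M$. The module $M=\bigoplus M_w$ is graded by weight, all its weights have the same parity, and $T$ raises weights by $2$. The largest weight is $s(M)=\sum k_j(n_j-k_j)$.

Sending the Schubert class of $\lambda$ to $x^{\lambda_1+k-1}\wedge x^{\lambda_2+k-2}\wedge\cdots\wedge x^{\lambda_k}$ identifies $A_{k,n}$ with $\bw^kN_n$. Degree $d$ corresponds to weight $2d-s$, and by Pieri's rule $\sigma$ corresponds to $T$. Accordingly, we say that $M$ has WLP if every map $T:M_w\to M_{w+2}$ has maximal rank.

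For $j\geq 1$ we define
\[
\tau_j(M)=\max\{w:(M/T^jM)_w\neq 0\},\qquad \tau(M)=\tau_1(M).
\]
The form $\langle x^i,x^j\rangle=\delta_{i+j,n-1}$ on $N_n$ induces perfect pairings $M_w\times M_{-w}\to\FF$ for which $T$ is self-adjoint. Therefore
\begin{equation}\label{eq:duality}
-\tau_j(M)\text{ is the smallest weight of }\ker(T^j).
\end{equation}
Since $M$ is generated over $\FF[T]$ in weights at most $\tau(M)$, we also have
\begin{equation}\label{eq:easy}
\tau_j(M)\leq\tau(M)+2j-2.
\end{equation}

The numbers $\dim M_w$ are the weight multiplicities of the complex representation $\bigotimes\bw^{k_j}V_{n_j-1}$, so they are symmetric and unimodal. Let $g(M)$ be the least $g\geq 0$ such that $V_g$ occurs in this representation.

\begin{lemma}\label{lem:tau}
We have $\tau(M)\geq -g(M)$. Moreover, $M$ has WLP if and only if $\tau(M)\leq 0$, and in this case $\tau(M)=-g(M)$.
\end{lemma}

\begin{proof}
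The largest $w$ with $\dim M_w>\dim M_{w-2}$ is $-g(M)$. This gives the inequality, and shows that it is an equality when $M$ has WLP. For $w\geq 1$, the map $T:M_{w-2}\to M_w$ has maximal rank exactly when it is surjective. All the remaining maps are dual to these, so WLP is equivalent to $\tau(M)\leq 0$.
\end{proof}

\subsection{Decomposition along runners}\label{subsec:runners}

Because $q$ is a power of the characteristic, $T^q$ acts on a tensor product of modules $N_n$ as the derivation induced by $x^q$. The same is then true on any exterior module, which is a quotient of such a tensor product. Under multiplication by $x^q$, the space $N_n$ is the direct sum over $0\leq i<q$ of the subspaces
\[
\operatorname{span}\{x^{i+qj}:0\leq j<\ell_i\}\simeq N_{\ell_i}.
\]
By \eqref{eq:runners}, the weight of $x^{i+qj}$ in $N_n$ is $c_i+q(2j-\ell_i+1)$. Taking exterior powers, we obtain for $M=\bw^kN_n$ a decomposition indexed by the $q$-distributions:
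\begin{equation}\label{eq:decomposition}
M=\bigoplus_\ka M(\ka),\qquad M(\ka)=\bigotimes_i\bw^{\ka_i}N_{\ell_i}.
\end{equation}
Each $M(\ka)$ is an exterior module with $g(M(\ka))=g(\ka)$, and $T^q$ restricts to the operator $T$ of $M(\ka)$. We call the weight of a vector in the exterior module $M(\ka)$ its \defi{internal weight}. A vector of internal weight $u$ has weight $c(\ka)+qu$ in $M$. It follows that
\begin{equation}\label{eq:tau-runners}
\tau_{jq}(M)=\max_\ka\big(c(\ka)+q\cdot\tau_j(M(\ka))\big)\qquad\text{for all }j\geq 1.
\end{equation}
Since $M(\ka)$ contains a nonzero vector of nonnegative internal weight, we also have
\begin{equation}\label{eq:c<=s}
c(\ka)\leq s(M).
\end{equation}

For a general exterior module \eqref{eq:exterior}, a $q$-distribution $\ka$ consists of one $q$-distribution for each pair $(k_j,n_j)$. We define $c(\ka)$ by adding over the factors and $M(\ka)$ by tensoring over the factors, and we put $g(\ka)=g(M(\ka))$. Then again $M=\bigoplus M(\ka)$, and \eqref{eq:tau-runners} and \eqref{eq:c<=s} remain valid.

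\begin{proposition}\label{prop:necessary}
For every exterior module $M$ and every $q$-distribution $\ka$ we have
\[
\tau(M)\geq c(\ka)-q\cdot g(\ka)-(2q-2).
\]
In particular, WLP implies \eqref{eq:criterion} in every characteristic.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:tau}, \eqref{eq:tau-runners} and \eqref{eq:easy} give $c(\ka)-qg(\ka)\leq\tau_q(M)\leq\tau(M)+2q-2$.
\end{proof}

\subsection{Binary forms}\label{subsec:binary}

To compute $g(\ka)$ we use the following classical facts about $\SL_2(\mathbb{C})$ (see \cite[Lecture~11]{FH} and \cite{springer}).
\begin{enumerate}
\item[(B1)] $V_i\oo V_j=V_{i+j}\oplus V_{i+j-2}\oplus\cdots\oplus V_{|i-j|}$. In particular, $W\oo W$ contains $V_0$ for every nonzero representation $W$, and $V_{\ell-1}^{\oo 3}$ contains $V_0$ for odd $\ell\geq 1$ and $V_1$ for even $\ell\geq 2$.
\item[(B2)] $\bw^2V_{\ell-1}=V_{2\ell-4}\oplus V_{2\ell-8}\oplus\cdots$. It contains $V_0$ when $\ell\geq 2$ is even.
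\item[(B3)] $\bw^jV_{\ell-1}\simeq\Sym^{\ell-j}V_j$ for $j\leq\ell$, by Hermite reciprocity. The invariants of the binary cubic are generated in degree $4$, and those of the binary quartic in degrees $2$ and $3$. Hence $\bw^3V_{\ell-1}$ contains $V_0$ if and only if $\ell\equiv 3\bmod 4$, and $\bw^4V_{\ell-1}$ contains $V_0$ if and only if $\ell=4$ or $\ell\geq 6$.
\end{enumerate}
We also note that $g(\ka)$ has the same parity as the number of beads on runners of even length, since the weights of $V_{\ell-1}$ have the parity of $\ell-1$.

\section{Comparing the Lefschetz operator with its $p$-th power}\label{sec:comparison}

The purpose of this section is to show, in two situations, that \eqref{eq:easy} is an equality for $j=p$ whenever WLP fails.

\subsection{Exterior degrees smaller than $p$}

A finite dimensional graded $\FF[T]$-module is a direct sum of graded cyclic modules, which we call its \defi{blocks}. They are unique up to isomorphism. We need the following result, which we restate in terms of weights.

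\begin{proposition}[{\cite[Proposition~3.3]{KMRR1}}]\label{prop:KMRR}
If a block of $N_{n_1}\oo\cdots\oo N_{n_h}$ has dimension $d$ not divisible by $p$, then its weights are $1-d,3-d,\dots,d-1$.
\end{proposition}

\begin{lemma}\label{lem:small-degree}
Let $M$ be an exterior module whose exterior degrees are smaller than $p$. If $\tau(M)\geq 1$, then $\tau_p(M)=\tau(M)+2p-2$.
\end{lemma}

\begin{proof}
Antisymmetrization exhibits $M$ as a graded direct summand of a tensor product of modules $N_n$, so Proposition~\ref{prop:KMRR} applies to its blocks. Choose a block whose generator $v$ has weight $\tau(M)$. All its weights are positive, so its dimension is divisible by $p$. Hence $T^{p-1}v\notin T^pM$. This gives $\tau_p(M)\geq\tau(M)+2p-2$, and the reverse inequality is \eqref{eq:easy}.
\end{proof}

Iterating the lemma gives the criterion for products of Grassmannians $\Gr(k_j,n_j)$ with $k_j<p$. When WLP fails, it also gives the last degree in which the Lefschetz operator is not surjective. The case where all $k_j=1$ is that of monomial complete intersections, for which WLP was characterized in \cite{KMRR2}.

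\begin{theorem}\label{thm:products}
Let $M$ be an exterior module whose exterior degrees are smaller than $p$. If $M$ fails WLP, then
\[
\tau(M)=\max_{q,\ka}\big(c(\ka)-q\cdot g(\ka)-(2q-2)\big).
\]
Consequently, $M$ has WLP if and only if \eqref{eq:criterion} holds for all $q$ and $\ka$. In particular, $M$ has WLP if $s(M)\leq 2p-2$.
\end{theorem}

\begin{proof}
Suppose that $\tau=\tau(M)\geq 1$. The equality $\tau_q(M)=\tau+2q-2$ holds for $q=p$ by Lemma~\ref{lem:small-degree}, and it fails for large $q$ because $\tau_q(M)\leq s(M)$. Let $q$ be the largest power of $p$ for which it holds. By \eqref{eq:tau-runners} there is a $q$-distribution $\ka$ with
\[
c(\ka)+q\cdot\tau(M(\ka))=\tau+2q-2.
\]
The exterior degrees of $M(\ka)$ are also smaller than $p$. If $\tau(M(\ka))\geq 1$, then Lemma~\ref{lem:small-degree} and \eqref{eq:tau-runners} give
\[
\tau_{pq}(M)\geq c(\ka)+q\big(\tau(M(\ka))+2p-2\big)=\tau+2pq-2.
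\]
In view of \eqref{eq:easy}, this contradicts the choice of $q$. So $\tau(M(\ka))\leq 0$, and $\tau(M(\ka))=-g(\ka)$ by Lemma~\ref{lem:tau}. Together with Proposition~\ref{prop:necessary}, this proves the formula and the criterion. The last assertion follows from \eqref{eq:c<=s}.
\end{proof}

\subsection{Arbitrary exterior degree}

Let $G$ be the algebraic group $\SL_2$ over $\FF$, and let $E$ be the standard raising operator in its Lie algebra. For $\lambda\geq 0$, the Weyl module $\Delta(\lambda)$ has a basis $v_0,\dots,v_\lambda$, where $v_i$ has $G$-weight $\lambda-2i$ and
\begin{equation}\label{eq:weyl}
Ev_0=0,\qquad Ev_i=(\lambda-i+1)v_{i-1}\quad\text{for }1\leq i\leq\lambda.
\end{equation}
A \defi{Weyl filtration} of a $G$-module is a filtration whose quotients are Weyl modules. The class of finite dimensional $G$-modules with a Weyl filtration is closed under direct sums, direct summands, tensor products, and kernels of surjections between its members. These are the duals of the statements on good filtrations in \cite[II.4.16, II.4.17, II.4.21]{jantzen}.

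\begin{lemma}\label{lem:weyl}
Suppose that $K$ has a Weyl filtration, and contains a nonzero vector of $G$-weight $-\mu<0$ that is killed by $E$. Then $K$ has a $G$-weight that is at most $-(\mu+2p-2)$.
\end{lemma}

\begin{proof}
Consider the first term of the filtration that contains the given vector. Its image in the corresponding quotient $\Delta(\lambda)$ is a nonzero multiple of some $v_i$ with $\lambda-2i=-\mu$ and $Ev_i=0$. Here $i\geq 1$, so by \eqref{eq:weyl} the positive integer $\lambda-i+1$ is divisible by $p$. Therefore $\lambda-\mu=2(\lambda-i)\geq 2p-2$. Since $-\lambda$ is a $G$-weight of $K$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:large-degree}
Let $M=\bw^kN_n$, with no restriction on $k$, and suppose that $M(\ka)$ has WLP for every $p$-distribution $\ka$. Then $M$ has WLP if and only if \eqref{eq:criterion} holds for $q=p$.
\end{proposition}

\begin{proof}
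By Proposition~\ref{prop:necessary}, it suffices to assume that $\tau=\tau(M)\geq 1$ and to find a $p$-distribution violating \eqref{eq:criterion}.

Write $n=mp+r$ with $0\leq r<p$. Grouping the runners by length gives
\[
N_n=(U\oo N_{m+1})\oplus(U'\oo N_m),\qquad x^{i+pj}\longleftrightarrow y_i\oo x^j,
\]
where $U$ has basis $y_0,\dots,y_{r-1}$ and $U'$ has basis $y_r,\dots,y_{p-1}$. For $\lambda\leq p-1$ all the coefficients $\lambda-i+1$ in \eqref{eq:weyl} are nonzero. After rescaling bases, we can therefore identify $U$ with $\Delta(r-1)$ (or with $0$ if $r=0$) and $U'$ with $\Delta(p-r-1)$, in such a way that $y_i$ has $G$-weight $c_i$, and
\[
Ey_i=y_{i+1}\quad\text{for }i\notin\{r-1,p-1\},\qquad Ey_i=0\quad\text{for }i\in\{r-1,p-1\}.
\]
Let $G$ act on $N_n$ through $U$ and $U'$. This action commutes with $x^p$ and preserves the internal weight, which equals $2j-\ell_i+1$ on $x^{i+pj}$. Multiplication by $x$ agrees with $E$ on $x^{i+pj}$ unless $i\in\{r-1,p-1\}$. For these values of $i$, it either kills $x^{i+pj}$ or raises its internal weight (by $1$ if $r>0$, and by $2$ if $r=0$).

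Now pass to $M$, and let $M^u$ be the subspace of internal weight $u$. We obtain an action of $G$ on each $M^u$, for which $T^p:M^u\to M^{u+2}$ is equivariant. Moreover
\begin{equation}\label{eq:T=E+D}
T=E+D,\qquad\text{where }D(M^u)\subseteq\bigoplus_{u'>u}M^{u'}.
\end{equation}
A vector of $G$-weight $\nu$ in $M^u$ has weight $\nu+pu$ in $M$.

As a $G$-module, $N_n$ is a direct sum of copies of $U$ and $U'$, each lying in a single internal weight. So $M^u$ is a direct sum of tensor products of modules $\bw^j\Delta(\lambda)$ with $\lambda\leq p-1$. Such a module is a direct summand of $\Delta(\lambda)^{\oo j}$ if $j<p$, and it is trivial or zero if $j\geq p$. Hence every $M^u$ has a Weyl filtration. By hypothesis, $T^p:M^u\to M^{u+2}$ is injective for $u<0$ and surjective for $u\geq 0$. Its kernel $K^u$ is thus zero for $u<0$, and has a Weyl filtration for $u\geq 0$.

By \eqref{eq:duality} there is a nonzero $v\in M$ of weight $-\tau$ with $Tv=0$. Since $T^pv=0$, we can write $v=\sum_{u\geq 0}v^u$ with $v^u\in K^u$. Let $u$ be minimal with $v^u\neq 0$. Then $Ev^u=0$ by \eqref{eq:T=E+D}, and $v^u$ has $G$-weight $-(\tau+pu)<0$. Lemma~\ref{lem:weyl} provides a nonzero vector in $K^u$ of $G$-weight at most $-(\tau+pu+2p-2)$, hence of weight at most $-(\tau+2p-2)$ in $M$. By \eqref{eq:duality} we get $\tau_p(M)\geq\tau+2p-2\geq 2p-1$.

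Finally, $\tau(M(\ka))=-g(\ka)$ for all $\ka$ by Lemma~\ref{lem:tau}. So \eqref{eq:tau-runners} yields a $p$-distribution with $c(\ka)-pg(\ka)\geq 2p-1$.
\end{proof}

\section{The characterization of WLP}\label{sec:characterization}

We first show that for $k\geq 5$ the inequalities \eqref{eq:criterion} bound the size of the Grassmannian. For $k\geq p\geq 5$, this reduces the problem to a range in which Proposition~\ref{prop:large-degree} applies.

\subsection{A bound for $k\geq 5$}

The \defi{mirror} of a runner is the runner with the same length and the opposite offset. Suppose that a runner of length $\ell$ and nonzero offset is empty, and that its mirror is also empty. Placing $j\leq\ell$ beads on each of the two leaves $c(\ka)$ unchanged, and by (B1) it does not increase $g(\ka)$. We call this operation \defi{padding}.

\begin{proposition}\label{prop:bound}
Let $5\leq k\leq n/2$, and let $q\geq 19$ be odd. If \eqref{eq:criterion} holds for all $q$-distributions for $(k,n)$, then $k(n-k)\leq 2q-2$.
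\end{proposition}

\begin{proof}
If $n\leq q$, then there are $n$ runners of length $1$. Placing one bead on each of the $k$ with largest offset gives $c(\ka)=k(n-k)$ and $g(\ka)=0$, which proves the assertion. We now assume that $n>q$, and construct a distribution with $c(\ka)-qg(\ka)\geq 2q-1$.

Put $m=\lfloor n/q\rfloor\geq 1$, and write $\{m,m+1\}=\{a,b\}$ with $a$ odd and $b$ even. Let $\alpha$ and $\beta$ be the numbers of runners of length $a$ and $b$, so that $\alpha+\beta=q$. Let $k_0\in\{5,6\}$ have the parity of $k$. We start with the distribution of $k_0$ beads given in the following table. To the left of the bar we list the numbers of beads on the runners of length $a$, in order of decreasing offset, and to the right we do the same for length $b$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|l|c}
k_0&\text{case}&\text{distribution}&c&g\\ \hline
5&\alpha=0&(\ \mid 2,1,1,1)&5q-17&1\\
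5&1\leq\alpha\leq 9&(1\mid 2,1,1)&4q-3\alpha-11&0\\
5&10\leq\alpha<q&(1,1,1\mid 2)&2q+\alpha-11&0\\
5&\alpha=q&(2,2,1\mid\ )&5q-13&0\\ \hline
6&\alpha\leq 1&(\ \mid 2,2,2)&6\beta-18&0\\
6&\alpha\geq 2,\ \beta\geq 6&(1,1\mid 2,2)&2q+2\beta-12&0\\
6&\beta\leq 5,\ a\geq 3&(3,3\mid\ )&6\alpha-12&0\\
6&\beta\leq 5,\ a=1&(1,1,1,1,1,1\mid\ )&6\alpha-36&0
\end{array}
\]
The values of $g$ follow from (B1), (B2) and parity. In the second row we use that $V_{b-1}^{\oo 2}$ contains $V_{a-1}$, since $a-1$ is even and $a-1\leq b\leq 2b-2$. In the fourth row we have $n=aq$, so $a\geq 3$, and we use that $V_{2a-4}^{\oo 2}$ contains $V_{a-1}$. Since $q\geq 19$, every row satisfies $c-qg\geq 2q-1$.

It remains to add $k-k_0$ beads by padding. Call a runner \emph{blocked} if it carries a bead, or its mirror carries a bead, or its offset is zero. As $q$ is odd, exactly one runner has offset zero. Let $B$ be the total length of the blocked runners, and put $L=n-B$. Repeated padding can add any even number of beads up to $L$.

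In the first seven rows at most $9$ runners are blocked, so $B\leq 9(m+1)$ and $L\geq 10m$. In the last row at most $13$ runners are blocked, and twelve of them have length $1$, so $B\leq 14$ and $L\geq 6$. In all cases $B\leq L+9$. Hence
\[
k-k_0\leq\frac{B+L}{2}-5\leq L,
\]
and the construction can be completed.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

The last sentence of the theorem follows from \eqref{eq:c<=s}, and the necessity of \eqref{eq:criterion} is Proposition~\ref{prop:necessary}. For $k<p$, sufficiency is Theorem~\ref{thm:products}. We are left to assume that $k\geq p\geq 5$ and that \eqref{eq:criterion} always holds, and to prove WLP for $M=\bw^kN_n$.

Proposition~\ref{prop:bound} with $q=p^2\geq 25$ gives
\[
p(n-p)\leq k(n-k)\leq 2p^2-2.
\]
Hence $n<3p$. As $n\geq 2k\geq 2p$, we can write $n=2p+r$ with $0\leq r\leq p-1$. For $q=p$ there are $r$ runners of length $3$ and $p-r$ runners of length $2$.

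We claim that $r\neq p-1$. Otherwise $n=3p-1$, and $(p+2)(2p-3)>2p^2-2$ forces $k\in\{p,p+1\}$.
\begin{itemize}
\item If $k=p$, fill the runner of length $3$ and offset $p-2$, and pad with one bead on each of the $p-3$ runners of length $3$ whose offset has absolute value less than $p-2$. Then $g=0$ and $c=3p-6\geq 2p-1$.
\item If $k=p+1$, fill the runners of length $3$ and offsets $p-2$ and $p-4$, and pad with one bead on each of the $p-5$ runners of length $3$ whose offset has absolute value less than $p-4$. Then $g=0$ and $c=6p-18\geq 2p-1$.
\end{itemize}
Both cases contradict \eqref{eq:criterion}, which proves the claim.

Now let $\ka$ be any $p$-distribution. The exterior degrees of $M(\ka)$ are at most $3<p$, and
\[
s(M(\ka))=\sum_i\ka_i(\ell_i-\ka_i)\leq 2r+(p-r)\leq 2p-2.
\]
So $M(\ka)$ has WLP by Theorem~\ref{thm:products}. Proposition~\ref{prop:large-degree} then shows that $M$ has WLP. \qed

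\subsection{The proof of Theorem~\ref{thm:k>=5}}

Let $q_0=p$ if $p\geq 19$, and $q_0=p^2$ if $5\leq p\leq 17$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:bound}, WLP implies $s\leq 2q_0-2$. Conversely, if $s\leq 2q_0-2$ then \eqref{eq:criterion} holds for all $q\geq q_0$. In that case WLP is equivalent to the validity of \eqref{eq:criterion} for $q<q_0$, which proves both parts. \qed

\section{Classification of WLP for $k=3$ and $k=4$}\label{sec:small-k}

In this section $p\geq 5$, and we solve the inequalities \eqref{eq:criterion} for three and four beads. We call a $q$-distribution \defi{bad} if $c(\ka)-qg(\ka)\geq 2q-1$. Runners of length $\ell\geq 1$ exist precisely when $|n-\ell q|<q$, and their number is then
\begin{equation}\label{eq:rho}
\rho=q-|n-\ell q|.
\end{equation}

\subsection{Three beads}

\begin{proof}[Proof of Theorem~\ref{thm:k=3}]
Since $c(\ka)\leq 3q-3$, a bad distribution has $g(\ka)=0$. The number of beads on runners of even length is then $0$ or $2$. Suppose that it is $2$, and that there are $\beta$ runners of even length. Then $c(\ka)\leq 2(\beta-1)+(q-\beta-1)<2q-1$, so $\ka$ is not bad. Thus a bad distribution has all its beads on the $\rho$ runners of some odd length $\ell$.

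If $\ell\equiv 3\bmod 4$, then by (B3) we get $g(\ka)=0$ by placing all three beads on the runner of largest offset. This gives the largest possible value $c(\ka)=3\rho-3$. So a bad distribution on these runners exists if and only if $3\rho-3\geq 2q-1$.

If $\ell\equiv 1\bmod 4$, then neither $\bw^3V_{\ell-1}$ nor $\bw^2V_{\ell-1}\oo V_{\ell-1}$ contains $V_0$, by (B3) and (B2), while $V_{\ell-1}^{\oo 3}$ does. Hence $g(\ka)=0$ exactly when the beads lie on distinct runners, and the largest value of $c(\ka)$ is then $3\rho-9$. So a bad distribution on these runners exists if and only if $3\rho-9\geq 2q-1$, an inequality which itself guarantees that $\rho\geq 3$.

Substituting \eqref{eq:rho} and applying Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{example}
For $p=5$, the first failure is at $n=14$, with $q=5$ and $\ell=3$. This can be confirmed directly. Writing $y=-e_2$ and $z=e_3$, we have $A_{3,14}/(\sigma)=\FF[y,z]/(h_{12},h_{13},h_{14})$, where modulo $5$
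\[
h_{12}=y^6+z^4,\qquad h_{13}=y^5z,\qquad h_{14}=y^7.
\]
The monomial $y^4z^3$ has degree $17>33/2$ and is nonzero in the quotient.
\end{example}

\subsection{Four beads}

Put $\eps(1)=3$, $\eps(2)=\eps(3)=\eps(5)=1$, and $\eps(\ell)=0$ for all other $\ell\geq 1$.

\begin{lemma}\label{lem:four}
There is no bad $q$-distribution for $(4,n)$ if and only if
\begin{equation}\label{eq:four}
|n-\ell q|\geq\frac{q-1}{2}-\eps(\ell)\qquad\text{for all }\ell\geq 1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that runners of both lengths carry beads, and that there are $\rho$ and $q-\rho$ runners of the two lengths. If the beads split as $2+2$, then $c(\ka)\leq 2q-4$. If they split as $3+1$, then $g(\ka)$ is odd and $c(\ka)\leq 3(\rho-1)+(q-\rho-1)<3q-1$. Neither distribution is bad. So a bad distribution has all its beads on the $\rho$ runners of a single length $\ell$. Then $g(\ka)$ is even and $c(\ka)\leq 4q-4$, which forces $g(\ka)=0$.

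List the numbers of beads in order of decreasing offset. The distribution $(4)$ has $c=4\rho-4$, the distribution $(3,1)$ has $c=4\rho-6$, and all others have $c\leq 4\rho-8$.
\begin{itemize}
\item If $\ell=4$ or $\ell\geq 6$, then $(4)$ has $g=0$ by (B3).
\item If $\ell\in\{2,3,5\}$, then each of $(4)$ and $(3,1)$ is impossible or has $g>0$. Indeed, the representations that arise are $V_2$ for $\ell=3$, and $V_4$ and $(V_6\oplus V_2)\oo V_4$ for $\ell=5$. On the other hand, $(2,2)$ has $g=0$ and $c=4\rho-8$.
\item If $\ell=1$, then the best distribution is $(1,1,1,1)$, with $g=0$ and $c=4\rho-16$.
\end{itemize}
So a bad distribution on the runners of length $\ell$ exists if and only if $4\rho-4-4\eps(\ell)\geq 2q-1$. As $q$ is odd, this means $\rho\geq(q+3)/2+\eps(\ell)$, which in particular provides at least four runners. By \eqref{eq:rho}, this is the negation of the inequality in \eqref{eq:four}.
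\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k=4}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:four}, we must determine when \eqref{eq:four} holds for all $q$. If $n\leq q$, then \eqref{eq:four} says that $2n\leq q+7$. Conversely, $2n\leq q+7$ implies $n\leq q$, because $n\geq 8$. If $n\geq q$, write
\[
2n=(2\ell+1)q+t\qquad\text{with }\ell\geq 1,\ t\text{ odd},\ |t|\leq q.
\]
Then \eqref{eq:four} becomes
\begin{equation}\label{eq:window}
-1-2\eps(\ell)\leq t\leq 1+2\eps(\ell+1).
\end{equation}
Apart from $t=\pm 1$, the solutions $(2\ell+1,t)$ of \eqref{eq:window} are
\begin{equation}\label{eq:sporadic}
(3,-7),\ (3,-5),\ (3,\pm 3),\ (5,\pm 3),\ (7,-3),\ (9,3),\ (11,-3).
\end{equation}

We first check that each of (1), (2), (3) is sufficient. In case (1), we have $2n\leq q+7$ for all $q$. In case (2), condition \eqref{eq:window} holds with $t=\pm 1$ for every power $q'\leq q$, and $2n\leq q'+7$ for every power $q'>q$. In case (3), condition \eqref{eq:window} holds for $p$ (here $|t|\leq p$ because $n\geq 8$), and $2n\leq q+7$ for all $q\geq p^2$.

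Conversely, suppose that WLP holds and that $2n>p+7$. Let $q$ be the largest power of $p$ with $2n>q+7$, so that $2n\leq pq+7$. Then \eqref{eq:four} forces $n>q$, and we obtain $2n=aq+t$ with $a=2\ell+1\geq 3$ and $t$ as in \eqref{eq:window}. If $t=\pm 1$, then $a\leq p$ because $2q-1>7$, and (2) holds. If $t\neq\pm 1$ and $q=p$, then (3) holds by \eqref{eq:sporadic}.

Finally, suppose that $t\neq\pm 1$ and $q\geq p^2$. Put $q'=q/p\geq 5$. Then $n\geq(3q-7)/2>6q'$, so condition \eqref{eq:window} for $q'$ gives $2n\equiv q'\pm 1\bmod 2q'$. Since $aq\equiv q'\bmod 2q'$, we get $t\equiv\pm 1\bmod 2q'$. This is impossible, because $3\leq|t|\leq 7$ and $2q'\geq 10$.
\end{proof}

\end{document}
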